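\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\renewcommand{\d}{\mathrm d}

\title{Lie algebroid fibrations and gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brahic and Zhu that a fibration of Lie
algebroids induces a long exact sequence of homotopy groups. It rests on one
fact about a single Lie algebroid: homotopic morphisms from a cube differ by
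finitely many gauge transformations, each generated by one section. Such a
transformation is lifted through a fibration by lifting its section, and
exactness follows in a few lines. No parallel transport is used, so completeness
is needed only for time-independent sections.
\end{abstract}

\tableofcontents

\section{Introduction}

The main use of a fibration is to compute homotopy groups. For Lie algebroids
this became possible with the long exact sequence of Brahic and Zhu \cite{BZ}.
One of its connecting maps is the monodromy map that governs integrability in
the work of Crainic and Fernandes \cite{CF}. Our aim is to derive this sequence
with very little machinery.

We describe a Lie algebroid $A\to M$, with anchor $\sharp$, through its
differential graded algebra $(\Omega(A),\d)$, where
$\Omega(A)=\Gamma(\wedge^\bullet A^*)$. A \emph{morphism} is a vector bundle map
whose pull-back commutes with $\d$. A section $\alpha$ is \emph{complete} if the
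vector field $\sharp\alpha$ is complete. Compactly supported sections are
examples.

Let $\pi:A_E\to A_B$ be a fibrewise surjective morphism over $p:E\to B$, and let
$i:\K\hookrightarrow A_E$ be its kernel. The restriction
$\Omega(A_E)\to\Omega(\K)$ is the quotient by the differential ideal generated
by $\pi^*\Omega^1(A_B)$. So $\K$ is a Lie algebroid, and a morphism into $\K$ is
the same as a morphism into $A_E$ whose composition with $\pi$ vanishes. An
\emph{Ehresmann connection} is a subbundle complementary to $\K$. Each
$\alpha\in\Gamma(A_B)$ then has a unique lift $\sigma(\alpha)$ with values in
this subbundle, and $\pi\circ\sigma(\alpha)=\alpha\circ p$.

\begin{defi}[{\cite[Def.~1.1]{BZ}}]\label{def:fibration}
A connection is \emph{complete} if $\sigma$ takes complete sections to complete
sections. We call $\pi$ a \emph{fibration} if $p$ is a surjective submersion and
a complete connection exists.
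\end{defi}

\begin{remark}\label{rem:complete}
In \cite{Br}, completeness means that horizontal transport exists along every
$A_B$-path. This implies the condition above, as one sees by transporting along
the integral curves of a section. For a given connection the converse fails.
Let $A_B$ be the abelian Lie algebra $\R^2$, and put
\[
E=\R^2\setminus\{0\},\qquad A_E=A_B\times TE,\qquad
\sigma(u)=(u,\lambda u),\qquad \lambda(x,y)=\frac{2x^2y}{x^4+y^2}.
\]
Each vector field $\lambda u$ is complete: it is bounded, it is tangent to the
lines parallel to $u$, and on the line $\R u$ it extends smoothly by zero at the
origin. But $\lambda=1$ on the parabola $y=x^2$. So transport of the point
$(1,1)$ along the path $u(t)=-(1,2-2t)$ follows $(1-t,(1-t)^2)$, and leaves $E$
at $t=1$. We assume only the weaker condition, so our proof covers both notions.
(The same distinction is discussed for Lie algebroid actions in \cite{Al}.)
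\end{remark}

Section \ref{sec:groups} recalls the groupoid $\pi_1(A)$ and the bundles of
groups $\pi_n(A)$, $n\ge2$. We write $p^*\pi_n(A_B)$ for the bundle over $E$
with fibres $\pi_n(A_B,p(x))$. A sequence of groupoids is \emph{exact} if the
image of each map consists of the elements that the next map sends to units.

\begin{thm}[Main Theorem, {\cite[Thm.~1.4]{BZ}}]\label{thm:main}
Every fibration $\pi:A_E\to A_B$ gives an exact sequence of groupoids
\begin{multline}\label{eq:les}
\cdots\to\pi_n(\K)\xrightarrow{i_*}\pi_n(A_E)\xrightarrow{\pi_*}
p^*\pi_n(A_B)\xrightarrow{\partial_n}\pi_{n-1}(\K)\to\cdots\\
\cdots\to p^*\pi_2(A_B)\xrightarrow{\partial_2}\pi_1(\K)\xrightarrow{i_*}
\pi_1(A_E)\xrightarrow{\pi_*}\pi_1(A_B),
\end{multline}
where $\partial_n$ is the transgression map \eqref{eq:transgression}.
\end{thm}

The low-degree part of \eqref{eq:les} goes back to \cite{Br}. The proof in
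\cite{BZ} extends a morphism $TI^n\to A$ to a compatible family of
time-dependent sections and lifts it by solving evolution equations. Exactness
is then obtained by splitting spheres into a horizontal and a vertical part. The
simplest proof we know of is that of Laurent-Gengoux and Ryvkin
\cite[Section~1.2]{LR}, who also allow an NQ-manifold in place of $A_E$, a
generality we do not pursue. They pull the fibration back along a homotopy and
flow along the horizontal lift of $\partial_t$ in this fibre product. They then
adapt the topological argument using the resulting parallel transport. Both
proofs transport horizontally along arbitrary paths, which is the stronger
property in Remark \ref{rem:complete}.

Here we only lift finitely many fixed sections. A complete section $\alpha$ and
a function $f$ on the cube define a gauge transformation $e^{f\alpha}$ of
morphisms $TI^n\to A$. We show that homotopic morphisms differ by a finite
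product of these (Proposition \ref{prop:gauge}). The proof is one ordinary
differential equation in $\R^k$ together with the connectedness of $[0,1]$, and
it does not involve the fibration. All the lifts we need are then obtained by
writing $\sigma(\alpha)$ in place of $\alpha$. Fibre products, time-dependent
sections and parallel transport do not appear.

The ingredients have a history. Flows of sections are treated in
\cite[Appendix~A]{CF}. The morphism $\mu$ in Lemma \ref{lem:gauge} appears in
\cite{Fr,LR}, and the computation we give for it is also in
\cite[Section~5]{BF}. That homotopy is a form of gauge equivalence is familiar
for Maurer--Cartan elements \cite{SS}, for $A$-paths \cite{CaF,CF} and in sigma
models \cite{BKS}. Replacing a time-dependent flow by a product of autonomous
flows with variable times is the method of Wei and Norman \cite{WN}, and the
connectedness argument is the usual one for orbits of families of vector fields
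\cite{Su}. Our contribution is to combine these ideas in Proposition
\ref{prop:gauge} and use it for lifting. The last step follows the classical
pattern, as in \cite[Section~4.2]{Ha}.

\section{Homotopy groups}\label{sec:groups}

Let $A\to M$ be a Lie algebroid and $I=[0,1]$. An \emph{$n$-cube} in $A$ is a
morphism $a:TI^n\to A$. To restrict $a$, or to substitute functions for its
variables, means to compose it with the differential of a smooth map. The result
is again a morphism. In particular $a$ has $2n$ \emph{faces}. The base map
$\gamma$ of $a$ satisfies $\d\gamma=\sharp\circ a$, so a vanishing cube lies
over a single point $x$. We denote it by $0_x$.

Let $J$ be an interval with coordinate $t$. For a morphism
$h:T(I^n\times J)\to A$ we write $h^t$ for its restriction to $I^n\times\{t\}$.

\begin{lemma}\label{lem:constant}
If $h(\partial_t)=0$ everywhere, then $h^t$ does not depend on $t$.
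\end{lemma}

\begin{proof}
For $\omega\in\Omega(A)$ we have
$\Lie_{\partial_t}h^*\omega
=\d\,\iota_{\partial_t}h^*\omega+\iota_{\partial_t}h^*\d\omega=0$.
So $(h^t)^*\omega$ is independent of $t$, and a bundle map is determined by its
pull-back in degrees $0$ and $1$.
\end{proof}

\begin{defi}
Let $Z\subset I^n$ be a union of faces. A \emph{homotopy rel $Z$} from $h^0$ to
$h^1$ is a morphism $h:T(I^n\times I)\to A$ with $h(\partial_t)=0$ on
$Z\times I$. When $Z=\partial I^n$ we just say \emph{homotopy}, and write
$h^0\simeq h^1$.
\end{defi}

By Lemma \ref{lem:constant}, the faces lying in $Z$ do not change during a
homotopy rel $Z$.

\begin{defi}
An \emph{$n$-sphere} is an $n$-cube all of whose faces vanish. For $n\geq1$,
$\pi_n(A)$ is the set of homotopy classes of $n$-spheres.
\end{defi}

These are the definitions of \cite[Section~3]{BZ}. The $1$-spheres are the
$A$-paths. For $n\ge2$ all faces of a sphere equal $0_x$ for a single point $x$,
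its \emph{base point}, and $\pi_n(A,x)$ denotes the set of classes based at $x$.

\subsection{Operations on cubes}

Fix a smooth $\tau:\R\to I$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Suppose that the face $\{t_j=1\}$ of $a$ is the face $\{t_j=0\}$
of $a'$. The \emph{concatenation} $a*_ja'$ is $a$ with $\tau(2t_j)$ substituted
for $t_j$ where $t_j\le\frac12$, and $a'$ with $\tau(2t_j-1)$ substituted where
$t_j\ge\frac12$. It is smooth, since at $t_j=\frac12$ both halves agree to
infinite order with the constant extension of the common face. The
\emph{reverse} $\bar a$ in the direction $j$ is obtained by substituting
$1-t_j$.

Homotopies can be reversed and concatenated, so $\simeq$ is an equivalence
relation on spheres, compatible with $*_j$. If $\rho_0,\rho_1:I\to I$ are smooth
and agree at $0$ and $1$, then substituting $(1-t)\rho_0(t_j)+t\rho_1(t_j)$ for
$t_j$ in a sphere gives a homotopy. Hence the usual reparametrizations show
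that, on spheres, $*_j$ is associative up to homotopy and
\begin{equation}\label{eq:laws}
a*_j0\simeq a\simeq 0*_ja,\qquad \bar a*_ja\simeq0 .
\end{equation}
Thus $\pi_1(A)$ is a groupoid over $M$, and $\pi_n(A,x)$ is a group for $n\ge2$.
For $j\ne l$ the operations $*_j$ and $*_l$ satisfy the interchange law, so by
the Eckmann--Hilton argument they induce the same commutative product. Morphisms
of Lie algebroids commute with all these operations.

\section{Proof of the main theorem}

\subsection{Gauge transformations}

Let $\alpha$ be a complete section of $A$, and put
$\Lie_\alpha=\d\iota_\alpha+\iota_\alpha\d$. Forms of degree $0$ and $1$ are the
fibrewise constant and the fibrewise linear functions on $A$. On them
$\Lie_\alpha$ acts as a linear vector field over $\sharp\alpha$. Its flow
$\Phi_s=\Phi_s^\alpha$ exists for all $s$, because $\sharp\alpha$ is complete
and the equation in the fibres is linear. It consists of vector bundle
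automorphisms with
\[
\tfrac{\d}{\d s}\Phi_s^*=\Phi_s^*\Lie_\alpha=\Lie_\alpha\Phi_s^*
\qquad\text{on }\Omega(A).
\]
Since $\Lie_\alpha$ commutes with $\d$ and $\iota_\alpha$, so does $\Phi_s^*$.
In other words, $\Phi_s$ is a Lie algebroid automorphism that preserves
$\alpha$.

Let $N$ be a product of compact intervals, $a:TN\to A$ a morphism over $\gamma$,
and $f\in C^\infty(N)$. We define
\begin{equation}\label{eq:gauge}
(e^{f\alpha}a)(v)=\Phi^\alpha_{f(z)}\bigl(a(v)+\d f(v)\,\alpha(\gamma(z))\bigr),
\qquad v\in T_zN .
\end{equation}
This operation commutes with restriction, and it is the identity when $f=0$.

\begin{lemma}\label{lem:gauge}
The map $e^{f\alpha}a$ is a morphism, and $e^{-f\alpha}e^{f\alpha}a=a$. If
$\pi:A'\to A$ is a morphism over $p$, and $\alpha'$ is a complete section with
$\pi\circ\alpha'=\alpha\circ p$, then for every morphism $c:TN\to A'$
\begin{equation}\label{eq:natural}
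\pi\circ e^{f\alpha'}c=e^{f\alpha}(\pi\circ c).
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{f\alpha}a=\mu\circ(a,\d f)$, where $\mu:A\times T\R\to A$ is given
by $\mu(\xi,r\partial_s)=\Phi_s(\xi+r\alpha)$. Now
$\mu^*\omega=\Phi_s^*\omega+\d s\wedge\iota_\alpha\Phi_s^*\omega$, so
\[
\d\mu^*\omega
=\Phi_s^*\d\omega+\d s\wedge(\Lie_\alpha-\d\iota_\alpha)\Phi_s^*\omega
=\mu^*\d\omega .
\]
Hence $\mu$ and $e^{f\alpha}a$ are morphisms. The second claim holds because
$\Phi_s$ preserves $\alpha$. Finally, $\iota_{\alpha'}\pi^*=\pi^*\iota_\alpha$
gives $\Lie_{\alpha'}\pi^*=\pi^*\Lie_\alpha$. So the two linear vector fields
are $\pi$-related and $\pi\circ\Phi_s^{\alpha'}=\Phi_s^\alpha\circ\pi$, which
gives \eqref{eq:natural}.
\end{proof}

Given complete sections $\alpha_1,\dots,\alpha_k$ and a smooth map
$f=(f_1,\dots,f_k):N\to\R^k$, write
$g_f=e^{f_k\alpha_k}\cdots e^{f_1\alpha_1}$. For $s\in\R^k$ put
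$\Psi^j_s=\Phi^{\alpha_j}_{s_j}\cdots\Phi^{\alpha_1}_{s_1}$, with
$\Psi^0_s=\mathrm{id}$. Iterating \eqref{eq:gauge} gives
\begin{equation}\label{eq:product}
(g_fa)(v)=\Psi^k_{f(z)}\bigl(a(v)+\theta_{f(z)}(\d f(v))\bigr),
\qquad
\theta_s(r)=\sum_{j=1}^k r_j\,(\Psi^{j-1}_s)^*\alpha_j ,
\end{equation}
where $(\Psi_s^{j-1})^*\alpha_j$ is the pull-back of $\alpha_j$ by the
automorphism $\Psi_s^{j-1}$, evaluated at $\gamma(z)$. All that matters is that
$\theta_s(r)$ is linear in $r$, is smooth in $s$, and satisfies
$\theta_0(r)=\sum r_j\alpha_j$.

Two $n$-cubes $a,a'$ are \emph{gauge equivalent rel $Z$} if $a'=g_fa$ for some
finite list of complete sections and some $f$ that vanishes on $Z$. By Lemma
\ref{lem:gauge} this is an equivalence relation.

\begin{prop}\label{prop:gauge}
Two $n$-cubes are homotopic rel $Z$ if and only if they are gauge equivalent
rel $Z$.
\end{prop}

\begin{proof}
Suppose $a'=g_fa$ with $f|_Z=0$. Apply $g_{tf}$ to the constant homotopy at $a$.
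The result goes from $a$ to $a'$. By \eqref{eq:product} its value on
$\partial_t$ is $\Psi^k_{tf}(\theta_{tf}(f))$, which vanishes on $Z\times I$.

Conversely, let $h$ be a homotopy rel $Z$, with base map $\gamma$. Choose
compactly supported sections $\alpha_1,\dots,\alpha_k$ that span $A$ along the
compact image of $\gamma$. For $s$ near $0\in\R^k$, the maps
$\theta_s:\R^k\to A_{\gamma(z,t)}$ are then surjective for all
$(z,t)\in I^n\times I$. So they have linear right inverses $R_s$ that are smooth
in $(s,z,t)$; using a fibre metric, take
$R_s=\theta_s^{\top}(\theta_s\theta_s^{\top})^{-1}$. Fix $t_0\in I$ and consider
\begin{equation}\label{eq:ode}
\frac{\partial f}{\partial t}=-R_{f}\bigl(h(\partial_t)\bigr),
\qquad f(z,t_0)=0 .
\end{equation}
This is an ordinary differential equation in $\R^k$ with a parameter $z$ in the
compact set $I^n$. It therefore has a smooth solution $f:I^n\times J\to\R^k$,
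where the interval $J$ is a neighbourhood of $t_0$ in $I$. For $z\in Z$ the
right-hand side is zero, so $f$ vanishes on $Z\times J$.

By \eqref{eq:product} and \eqref{eq:ode}, $(g_fh)(\partial_t)=0$ on
$I^n\times J$. Lemma \ref{lem:constant} now gives
\[
g_{f(\cdot,t)}\,h^t=(g_fh)^t=(g_fh)^{t_0}=h^{t_0}\qquad(t\in J).
\]
So the gauge equivalence class rel $Z$ of $h^t$ is locally constant in $t$. As
$I$ is connected, $h^0$ and $h^1$ lie in the same class.
\end{proof}

From now on $\pi:A_E\to A_B$ is a fibration, $\sigma$ is the lift given by a
complete connection, and $\pi c$ stands for $\pi\circ c$. The next statement is
the only place where the connection is used.

\begin{cor}\label{cor:lift}
Let $c$ be an $n$-cube in $A_E$, and let $\pi c$ be homotopic rel $Z$ to $a$.
Then $c$ is homotopic rel $Z$ to a cube $c'$ with $\pi c'=a$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:gauge}, we can write
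$a=e^{f_k\alpha_k}\cdots e^{f_1\alpha_1}(\pi c)$ with $f_j|_Z=0$. The sections
$\sigma(\alpha_j)$ are complete, so we may set
\[
c'=e^{f_k\sigma(\alpha_k)}\cdots e^{f_1\sigma(\alpha_1)}c .
\]
Then $\pi c'=a$ by \eqref{eq:natural}, and $c'$ is homotopic to $c$ rel $Z$ by
Proposition \ref{prop:gauge}.
\end{proof}

\subsection{The transgression map}

Fix $n\ge2$ and $x\in E$, and put $b=p(x)$. Let $\D_n(x)$ be the set of
$n$-cubes $c$ in $A_E$ whose top face $c^1=c|_{\{t_n=1\}}$ lies in $\K$ and
whose other faces all equal $0_x$. For such a cube, $\pi c$ is an $n$-sphere
based at $b$, and $c^1$ is an $(n-1)$-sphere in $\K$ (a loop at $x$ when $n=2$).
We will show that
\begin{equation}\label{eq:transgression}
\partial_n[\pi c]=[c^1],\qquad c\in\D_n(x),
\end{equation}
defines a group morphism on the fibre $\pi_n(A_B,b)$ of $p^*\pi_n(A_B)$ over
$x$. The transgression of \cite[Section~4.2]{BZ} is given by this formula for
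one particular choice of $c$, so it is the same map.

\subsubsection{Existence of lifts}\label{sec:existence}

Let $a$ be an $n$-sphere based at $b$, and let $Z$ be the union of all faces
except $\{t_n=1\}$. Substitute $t\,t_n$ for $t_n$ in $a$. This gives a morphism
$h$ with $h^0=0_b$ and $h^1=a$. Its value on $\partial_t$ is
$t_n\,a(\partial_{t_n})$, with $a$ evaluated at $(t_1,\dots,t_{n-1},t\,t_n)$,
and this vanishes on $Z\times I$. Corollary \ref{cor:lift}, applied to the cube
$0_x$, gives a cube $c$ with $\pi c=a$ whose faces in $Z$ equal $0_x$. Its top
face projects to zero, so $c\in\D_n(x)$.

\subsubsection{Independence of choices}

Let $c,c'\in\D_n(x)$ with $\pi c\simeq\pi c'$. The cube $w=\bar c*_nc'$ has
bottom face $c^1$, top face $c'^1$, and all other faces equal to $0_x$. By
\eqref{eq:laws}, $\pi w=\overline{\pi c}*_n\pi c'\simeq0_b$. Corollary
\ref{cor:lift}, with $Z=\partial I^n$, gives a cube $w'$ with the same faces as
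$w$ and with $\pi w'=0_b$. So $w'$ is a homotopy in $\K$ from $c^1$ to $c'^1$.

\subsubsection{Compatibility with products}

If $c,c'\in\D_n(x)$, then $c*_1c'\in\D_n(x)$ because $n\ge2$. Its projection is
$\pi c*_1\pi c'$ and its top face is $c^1*_1c'^1$. Hence $\partial_n$ is a group
morphism.

\subsection{Exactness}

\begin{cor}
The sequence \eqref{eq:les} is exact at $\pi_n(A_E)$ for $n\ge1$.
\end{cor}

\begin{proof}
A sphere in $\K$ projects to a vanishing sphere. Conversely, let $c$ be a sphere
in $A_E$ with $\pi c\simeq0_b$ for some $b\in B$. Corollary \ref{cor:lift} gives
a sphere $c'\simeq c$ with $\pi c'=0_b$, that is, a sphere in $\K$.
\end{proof}

\begin{cor}
The sequence \eqref{eq:les} is exact at $p^*\pi_n(A_B)$ for $n\ge2$.
\end{cor}

\begin{proof}
A sphere $c$ in $A_E$ based at $x$ belongs to $\D_n(x)$ and has $c^1=0_x$, so
$\partial_n[\pi c]$ is a unit. Conversely, any class over $x$ is $[\pi c]$ for
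some $c\in\D_n(x)$. If $\partial_n[\pi c]$ is a unit, there is a homotopy $h$ in
$\K$ from $c^1$ to $0_x$. Then $c*_nh$ is a sphere in $A_E$ based at $x$, and it
projects to $\pi c*_n0_{p(x)}\simeq\pi c$.
\end{proof}

\begin{cor}
The sequence \eqref{eq:les} is exact at $\pi_{n-1}(\K)$ for $n\ge2$.
\end{cor}

\begin{proof}
An element $c\in\D_n(x)$ is the same thing as a homotopy in $A_E$ from $0_x$ to
an $(n-1)$-sphere $c^1$ of $\K$. So the classes $[c^1]$, which form the image of
$\partial_n$, are exactly those that $i_*$ sends to units.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
In Proposition \ref{prop:gauge} the sections $\alpha_j$ may be taken from any
family of complete sections that spans every fibre. So Theorem \ref{thm:main}
holds for every morphism $\pi$ such that the complete sections of $A_B$
admitting a complete lift span all fibres of $A_B$. The lifts need not come from
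a connection.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} D.~\'Alvarez, \emph{Complete Lie algebroid actions and the
integrability of Lie algebroids}, arXiv:2011.11823.

\bibitem{BKS} M.~Bojowald, A.~Kotov and T.~Strobl, \emph{Lie algebroid
morphisms, Poisson sigma models, and off-shell closed gauge symmetries},
J. Geom. Phys. 54 (2005); arXiv:math/0406445.

\bibitem{Br} O.~Brahic, \emph{Extensions of Lie brackets}, J. Geom. Phys. 60
(2010); arXiv:0810.1462.

\bibitem{BF} O.~Brahic and P.~Frejlich, \emph{Homotopy of representations up to
homotopy}, arXiv:2607.14060.

\bibitem{BZ} O.~Brahic and C.~Zhu, \emph{Lie algebroid fibrations}, Adv. Math.
226 (2011); arXiv:1001.4904.

\bibitem{CaF} A.~S. Cattaneo and G.~Felder, \emph{Poisson sigma models and
symplectic groupoids}, in: Quantization of singular symplectic quotients,
Progr. Math. 198, Birkh\"auser, 2001.

\bibitem{CF} M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie
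brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{Fr} P.~Frejlich, \emph{Submersions by Lie algebroids}, J. Geom. Phys.
137 (2019); arXiv:1807.08382.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press,
2002.

\bibitem{LR} C.~Laurent-Gengoux and L.~Ryvkin, \emph{The holonomy of a singular
leaf}, Selecta Math. (N.S.) 28 (2022), Paper 45; arXiv:1912.05286.

\bibitem{SS} M.~Schlessinger and J.~Stasheff, \emph{Deformation theory and
rational homotopy type}, arXiv:1211.1647.

\bibitem{Su} H.~J. Sussmann, \emph{Orbits of families of vector fields and
integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

\bibitem{WN} J.~Wei and E.~Norman, \emph{On global representations of the
solutions of linear differential equations as a product of exponentials},
Proc. Amer. Math. Soc. 15 (1964), 327--334.

\end{thebibliography}

\end{document}
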